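\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\pmaj}{\mathsf{pmaj}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\del}{\mathsf{delay}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\SR}{\mathsf{SortRec}}
\newcommand{\Gh}{\widehat{G}_{\mu,\nu}}

\title{A short proof of the sandpile shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

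\begin{document}

\begin{abstract}
D'Adderio, Dukes, Iraci, Lazar, Le Borgne and Vanden Wyngaerd showed that
$\langle\nabla e_n,e_\mu h_\nu\rangle$ counts the sorted recurrent sandpile
configurations of a clique-independent graph by \emph{level} and \emph{delay}.
We derive this formula directly from the usual $(\dinv,\area)$ shuffle theorem,
by encoding configurations and labelled Dyck paths with the same sequences of
multisets. The proof needs no $\pmaj$ statistic and no reduction to the
complete graph.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{shuffle theorem}, conjectured in \cite{HHLRU} and proved by Carlsson
and Mellit \cite{CM}, expands $\nabla e_n$ as a sum over labelled Dyck paths
weighted by the statistics $\dinv$ and $\area$. Here $e_n$ is an elementary
symmetric function and $\nabla$ is the operator of \cite{BGHT}. A bijection of
Loehr and Remmel \cite{LR} turns this expansion into a second one, with the
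statistics $\area$ and $\pmaj$.

\medskip

In the \emph{sandpile model} \cite{BTW,Dhar}, grains of sand move along the
edges of a graph when its vertices topple. The \emph{recurrent configurations}
of the model carry a classical statistic, the \emph{level}. D'Adderio, Dukes,
Iraci, Lazar, Le Borgne and Vanden Wyngaerd \cite{DDILLV} introduced a second
statistic, the \emph{delay}, and a graph $\Gh$ built from cliques of sizes
$\mu_1,\mu_2,\dots$ and independent sets of sizes $\nu_1,\nu_2,\dots$. Let
$\SR(\mu;\nu)$ be the set of its \emph{sorted} recurrent configurations; these
represent the recurrent configurations up to permutations inside each of the
cliques and independent sets. Write $\langle-,-\rangle$ for the Hall scalar
product, $e_\mu=\prod_i e_{\mu_i}$, and $h_\nu=\prod_i h_{\nu_i}$ for a product
of complete homogeneous symmetric functions. Our purpose is to give a short
proof of their main result.

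\begin{theorem}[{\cite[Theorem~1.1]{DDILLV}}]\label{thm:main}
If $\mu$ and $\nu$ are compositions and $n=|\mu|+|\nu|$, then
\[
\langle\nabla e_n,e_\mu h_\nu\rangle
=\sum_{\kappa\in\SR(\mu;\nu)}q^{\lev(\kappa)}t^{\del(\kappa)}.
\]
\end{theorem}

The idea is to follow the topplings one clique or independent set at a time.
The vertices that topple at the $s$th such step are those whose number of
grains lies in an interval, whose length $w_s$ is determined by the earlier
steps. So they are described by a multiset with entries in
$\{0,\dots,w_s-1\}$. A labelled Dyck path, in turn, is a word that can be built
by inserting its letters in increasing order, and there are exactly $w_s$
places for the letter $s$. The same multisets therefore describe the paths.

\medskip

The proof in \cite{DDILLV} quotes the $\pmaj$ form of the shuffle theorem. It
then moves each configuration to the complete graph, shows by an induction with
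several cases that the toppling order is unchanged, characterizes the
configurations by inequalities, and applies the theorem of Loehr and Remmel.
D'Adderio and Sgubin have since given a more direct description of the
Loehr--Remmel bijection \cite{DS1}, and have extended Theorem~\ref{thm:main} to
$\nabla^k e_n$ \cite{DS2}, again by way of $\pmaj$. Our proof stays on $\Gh$
and does not pass through $\pmaj$. The only result it quotes is the
$(\dinv,\area)$ shuffle theorem, in the signed form given in \cite{HHLRU},
which also underlies the earlier proofs.

The ingredients have precedents. Our multisets are a version, for several
vertices at once, of the inequalities in \cite[Section~6]{DDILLV}. Toppling a
whole part of the graph in one step is the approach taken for complete
bipartite and split graphs in \cite{DL,DDL}. Building a path by insertion is
the \emph{schedule} argument of Haglund and Loehr \cite{HL}; see \cite{HS,IV}
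for extensions, including to repeated labels. Merging a diagonal and a label
into one integer is also a familiar device, cf.\ \cite{GMV}. When all parts of
$\mu$ and $\nu$ equal $1$, our bijection is the one of \cite{LR,DS1} in other
coordinates. The simplification comes from running these ideas on the cliques
and independent sets themselves, and matching them with negative and positive
labels.

\medskip

Sections~\ref{sec:shuffle}--\ref{sec:algo} recall the shuffle theorem, the
graphs, the sandpile model and the delay. The proof occupies
Section~\ref{sec:sorted}, which encodes the configurations, and
Section~\ref{sec:bijection}, which encodes the paths.

\section{The shuffle theorem with signed labels}\label{sec:shuffle}

Write $[n]=\{1,\dots,n\}$. We fix compositions $\mu=(\mu_1,\dots,\mu_k)$ and
$\nu=(\nu_1,\dots,\nu_{m-k})$ of total size $n\geq1$, one of which may be
empty, and we put
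\[
(n_1,\dots,n_m)=(\mu_1,\dots,\mu_k,\nu_{m-k},\dots,\nu_1).
\]
The elements of $[m]$ are called \emph{labels}. The labels $c\leq k$ are
\emph{negative} and the others are \emph{positive}. We write $c\lhd c'$ if
$c<c'$, or if $c=c'$ and this label is negative.

\begin{definition}\label{def:paths}
A \emph{labelled Dyck path} of type $(\mu;\nu)$ is a sequence
$D=((a_1,l_1),\dots,(a_n,l_n))$ of integers $a_i\geq0$ and labels $l_i$, in
which each label $c$ occurs $n_c$ times, $a_1=0$, and
\[
a_i>a_{i-1}\quad\Longrightarrow\quad a_i=a_{i-1}+1\ \text{ and }\ l_i\lhd l_{i-1}
\qquad(2\leq i\leq n).
\]
Let $\LD(\mu;\nu)$ be the set of these. We set $\area(D)=\sum_i a_i$, and we
let $\dinv(D)$ be the number of pairs $i<j$ such that
\[
(a_i=a_j\ \text{ and }\ l_j\lhd l_i)\qquad\text{or}\qquad
(a_i=a_j+1\ \text{ and }\ l_i\lhd l_j).
\]
\end{definition}

Thus $a_1\cdots a_n$ is the area word of a Dyck path, and $l_i$ is the label of
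its $i$th vertical step.

\begin{theorem}[Shuffle theorem \cite{CM,HHLRU}]\label{thm:shuffle}
We have
\[
\langle\nabla e_n,e_\mu h_\nu\rangle
=\sum_{D\in\LD(\mu;\nu)}q^{\dinv(D)}t^{\area(D)}.
\]
\end{theorem}

This is the second formula of \cite[Theorem~3.2.1]{HHLRU}. It is derived there
from \cite[Conjecture~3.1.2]{HHLRU}, which is the statement proved in
\cite{CM}. To match the notation, read a super tableau of \cite{HHLRU} starting
from its top row. If the $i$th cell read is $y$, then $a_i=n-1-d(y)$, where
$d(y)$ is the index of the diagonal of $y$. The entry of $y$ is the letter
$\bar c$ if $l_i=c$ is negative, and the letter $c$ if $l_i=c$ is positive.

\section{Clique-independent graphs}\label{sec:graphs}

\begin{definition}
Cut the sequence $n,n-1,\dots,1$ into consecutive blocks $C_1,\dots,C_m$ of
sizes $n_1,\dots,n_m$, called \emph{components}. The graph $\Gh$ has vertex set
$\{0\}\cup[n]$. Two distinct vertices are adjacent unless they lie in the same
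component $C_c$ with $c>k$. The vertex $0$ is the \emph{sink}.
\end{definition}

So $C_1,\dots,C_k$ are the \emph{clique components}, and $C_{k+1},\dots,C_m$
are the \emph{independent components}. All vertices of a component have the
same degree. We extend the indices periodically by $C_{s+m}=C_s$. For $s\geq1$
we put $\varepsilon_s=1$ if $C_s$ is a clique component, and $\varepsilon_s=0$
otherwise.

\section{Recurrent configurations}\label{sec:sandpile}

A \emph{configuration} is a map $\kappa\colon[n]\to\mathbb{Z}$, where
$\kappa(v)$ is thought of as a number of grains. A vertex $v\in[n]$ is
\emph{unstable} if $\kappa(v)\geq\deg(v)$, and $\kappa$ is \emph{stable} if it
has no unstable vertex.\footnote{The definition in \cite{DDILLV} prints
$\kappa(v)\leq\deg(v)$ for stability. The examples and proofs there use the
standard strict inequality, as we do.} When a vertex \emph{topples}, it sends
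one grain to each neighbour. Grains on the sink are not recorded. Toppling
every vertex once, the sink included, leaves a configuration unchanged.

\begin{definition}
A stable configuration $\kappa$ is \emph{recurrent} if one can topple the sink,
and then each vertex of $[n]$ once in some order, so that all the
configurations obtained are non-negative. Its \emph{level} is
\[
\lev(\kappa)=\sum_{v\in[n]}\kappa(v)-|E|,
\]
where $E$ is the set of edges that avoid the sink.
\end{definition}

\section{The toppling algorithm and the delay}\label{sec:algo}

The \emph{toppling algorithm} of \cite{DDILLV} first topples the sink, and then
performs \emph{rounds} $0,1,2,\dots$. In each round it visits
$n,n-1,\dots,1$ in this order, and it topples each vertex that is unstable when
visited. We let it run indefinitely, from any stable configuration. The next
lemma is the standard burning test \cite{Dhar}.

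\begin{lemma}\label{lem:burning}
Let $\kappa$ be stable. The algorithm topples each vertex at most once, and it
topples all of them if and only if $\kappa$ is recurrent.
\end{lemma}

\begin{proof}
As long as no vertex has toppled twice, a vertex $v$ has received at most
$\deg(v)$ grains. If it has toppled, it thus holds at most $\kappa(v)<\deg(v)$
grains, and cannot topple again.

Suppose that all vertices topple. Each one is non-negative from its toppling
on, so the final configuration $\kappa$ is non-negative. Before toppling, $v$
holds at least $\kappa(v)\geq0$ grains. Hence $\kappa$ is recurrent.

Conversely, take an order as in the definition of recurrence, and suppose that
$v$ is the first vertex in it that the algorithm never topples. Once the
algorithm has toppled all the earlier ones, $v$ is unstable. So it topples at
its next visit, a contradiction.
\end{proof}

\begin{definition}
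The \emph{delay} of a recurrent configuration is the sum, over $v\in[n]$, of
the number of the round in which $v$ topples.
\end{definition}

We divide the run into \emph{steps}. Step $0$ is the toppling of the sink. For
$s\geq1$, step $s$ is the part of round $\lfloor(s-1)/m\rfloor$ in which the
vertices of $C_s$ are visited.

\section{Codes of sorted recurrent configurations}\label{sec:sorted}

A configuration $\kappa$ is \emph{sorted} if, for $v<v'$ in the same component,
we have $\kappa(v)\geq\kappa(v')$ when the component is a clique component and
$\kappa(v)\leq\kappa(v')$ when it is independent. The \emph{deficit} of $v$ is
$d(v)=\deg(v)-\kappa(v)$, the number of grains that $v$ must receive in order
to become unstable. Choosing a sorted stable configuration amounts to choosing,
for each $c\in[m]$, a multiset of $n_c$ positive deficits for $C_c$.

The following relation governs both the configurations and the paths. For
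integers $r\geq0$ and $s\geq1$, write
\[
r\to s\qquad\text{if}\qquad 0<s-r<m,\quad\text{or}\quad
s-r=m\ \text{ and }\ (r=0\text{ or }\varepsilon_s=1).
\]
Given non-negative integers $p_0=1,p_1,p_2,\dots$, we define for $s\geq1$
\[
w_s=\sum_{r\to s}p_r,\qquad g_s=w_s+w_{s-m}+w_{s-2m}+\cdots,\qquad
J_s=\{g_s-u\mid 0\leq u<w_s\},
\]
where the sum for $g_s$ runs over positive indices. These depend only on
$p_0,\dots,p_{s-1}$. For $c\in[m]$, the sets $J_c,J_{c+m},J_{c+2m},\dots$ are
consecutive disjoint intervals of integers (possibly empty), starting from $1$.

\begin{definition}
A \emph{code} is a sequence $U=(U_1,U_2,\dots)$ of finite multisets of integers
such that, with $p_0=1$ and $p_s=|U_s|$,
\begin{equation}\label{eq:content}
p_c+p_{c+m}+p_{c+2m}+\cdots=n_c\qquad\text{for all }c\in[m],
\end{equation}
and $0\leq u<w_s$ for all $s\geq1$ and $u\in U_s$. Its \emph{weight} is
\[
\wt(U)=\prod_{s\geq1}q^{\,\varepsilon_s\binom{p_s}{2}+\sum_{u\in U_s}u}\;
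t^{\,p_s\lfloor(s-1)/m\rfloor}.
\]
\end{definition}

\begin{lemma}\label{lem:interval}
Let $\kappa$ be sorted and stable, and let $p_s$ be the number of vertices
toppled at step $s$. For $s\geq1$, a vertex $v\in C_s$ topples at step $s$ if
and only if $d(v)\in J_s$. In that case exactly $g_s$ of its neighbours topple
before step $s$.
\end{lemma}

\begin{proof}
Let $v\in C_s$ be untoppled at the start of step $s$. For $r\geq0$ with
$s-m\leq r<s$, the vertices toppled at step $r$ are all adjacent to $v$ if
$r\to s$, and none of them is otherwise. So $v$ receives $w_s$ grains during
these steps. Applying the same count to $s-m,s-2m,\dots$, we see that $v$ has
received $g_s$ grains in all, from $g_s$ distinct neighbours by
Lemma~\ref{lem:burning}.

We claim that $v$ topples at step $s$ if and only if $d(v)\leq g_s$. If
$d(v)\leq g_s$, then $v$ is already unstable, so it topples. Conversely,
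suppose that $v$ topples at step $s$. If $C_s$ is independent, then $v$
receives nothing during the step, so $d(v)\leq g_s$. If $C_s$ is a clique
component, let $v'\geq v$ be the first vertex to topple in the step. Then
$d(v')\leq g_s$, and $d(v)\leq d(v')$ because $\kappa$ is sorted.

Hence a vertex $v\in C_c$, with $c\in[m]$, topples at the first step
$s\in\{c,c+m,\dots\}$ with $d(v)\leq g_s$, if there is one. As $d(v)\geq1$,
this is the step with $d(v)\in J_s$.
\end{proof}

\begin{proposition}\label{prop:sand}
For $\kappa\in\SR(\mu;\nu)$, let $U_s$ be the multiset of the numbers
$g_s-d(v)$, where $v$ runs over the vertices toppled at step $s$. Then
$\kappa\mapsto U$ is a bijection from $\SR(\mu;\nu)$ to the set of codes, and
$\wt(U)=q^{\lev(\kappa)}t^{\del(\kappa)}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:burning} and~\ref{lem:interval}, $U$ is a code. It
determines $\kappa$, since the deficits on $C_c$ are the numbers
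\begin{equation}\label{eq:deficits}
g_s-u\qquad(s\in\{c,c+m,\dots\},\ u\in U_s).
\end{equation}
Conversely, given a code $U$, let $\kappa$ be the sorted stable configuration
with the deficits \eqref{eq:deficits}. Exactly $p_s=|U_s|$ of the deficits on
$C_s$ lie in $J_s$, namely those coming from $U_s$. Since $J_s$ depends only on
$p_0,\dots,p_{s-1}$, Lemma~\ref{lem:interval} and induction on $s$ show that
the vertices with these deficits are the ones toppled at step $s$. So every
vertex topples, $\kappa$ is recurrent, and its code is $U$.

The exponent of $t$ in $\wt(U)$ is $\del(\kappa)$, because step $s$ belongs to
round $\lfloor(s-1)/m\rfloor$. If $v$ topples at step $s$, then
\[
\kappa(v)=\bigl(g_s-d(v)\bigr)+\bigl(\deg(v)-g_s\bigr),
\]
and $\deg(v)-g_s$ counts the neighbours of $v$ that topple at step $s$ or
later. Summed over $v\in[n]$, this term counts each edge of $E$ once, except
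that an edge whose ends topple at the same step is counted twice. There are
$\sum_{s\geq1}\varepsilon_s\binom{p_s}{2}$ such edges, so the exponent of $q$
is $\lev(\kappa)$.
\end{proof}

\begin{example}\label{ex:sand}
We use the running example of \cite{DDILLV}, where $\mu=(4,3)$, $\nu=(3,2)$ and
\[
(\kappa(12),\dots,\kappa(1))=(3,10,11,11\mid 8,10,11\mid 10,4\mid 9,7,3).
\]
Here $m=4$, and the deficits are $(9,2,1,1\mid 4,2,1\mid 1,7\mid 1,3,7)$. The
algorithm gives
\[
\begin{array}{c|cccc|cccc|c}
s&1&2&3&4&5&6&7&8&9\\ \hline
\text{toppled}&10,9&7,6&5&3,2&11&8&4&1&12\\
w_s&1&3&5&6&7&6&4&3&4\\
g_s&1&3&5&6&8&9&9&9&12\\
U_s&0,0&1,2&4&5,3&6&5&2&2&3
\end{array}
\]
The entries of $U$ add up to $33$, and steps $1$ and $2$ each contribute a
further $\binom22=1$. So the level is $35$, and the delay is $4\cdot1+2=6$.
\end{example}

\section{Bijection with labelled Dyck paths}\label{sec:bijection}

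In this section a \emph{word} is a sequence $x=x_0x_1x_2\cdots$ of finite
length, with $x_0=0$ and all other letters positive integers. We call it
\emph{admissible} if every ascent $x_{i-1}<x_i$ satisfies $x_{i-1}\to x_i$. We
write $p_s$ for the number of copies of $s$ in $x$.

\begin{lemma}\label{lem:words}
Setting $x_i=ma_i+l_i$ for $i\in[n]$ identifies $\LD(\mu;\nu)$ with the set of
admissible words that satisfy \eqref{eq:content}. Moreover,
\[
\area(D)=\sum_{s\geq1}p_s\Bigl\lfloor\frac{s-1}{m}\Bigr\rfloor,\qquad
\dinv(D)=\#\{1\leq i<j\leq n\mid x_j\to x_i\}
+\sum_{s\geq1}\varepsilon_s\binom{p_s}{2}.
\]
\end{lemma}

\begin{proof}
Each positive integer is uniquely $ma+l$ with $a\geq0$ and $l\in[m]$. This
turns the condition on the multiplicities of the labels into
\eqref{eq:content}, and it gives the formula for the area. We have $x_0\to x_1$
if and only if $a_1=0$. For $i,j\in[n]$, since $|l_i-l_j|<m$,
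\[
x_j\to x_i\quad\Longleftrightarrow\quad
(a_i=a_j\text{ and }l_j<l_i)\ \text{ or }\ (a_i=a_j+1\text{ and }l_i\lhd l_j).
\]
Taking $j=i-1$ shows that admissibility is the condition of
Definition~\ref{def:paths}. Taking $j>i$ accounts for all the pairs counted by
$\dinv$, except those with $a_i=a_j$ and equal negative labels. These are the
pairs with $x_i=x_j=s$ and $\varepsilon_s=1$.
\end{proof}

\begin{proposition}\label{prop:paths}
For $D\in\LD(\mu;\nu)$ with word $x$, let $U_s$ be the multiset of the numbers
$\#\{j>i\mid x_j\to s\}$, where $i$ runs over the positions with $x_i=s$. Then
$D\mapsto U$ is a bijection from $\LD(\mu;\nu)$ to the set of codes, and
$\wt(U)=q^{\dinv(D)}t^{\area(D)}$.
\end{proposition}

\begin{proof}
Let $y$ be a word whose letters are smaller than $s$, and let $z$ be a word
obtained from it by inserting copies of $s$. Then $z$ is admissible if and only
if $y$ is admissible and each maximal block of copies of $s$ follows a letter
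$r$ with $r\to s$. Indeed, the ascents of $z$ are the pairs $r<s$ at the starts
of the blocks, together with the ascents of $y$ that are not split by a block.
An ascent $r<r'$ of $y$ that is split by a block imposes no further condition,
because $r\to s$ gives $0<r'-r<s-r\leq m$, and so $r\to r'$.

Consequently, each admissible word with multiplicities $p_1,p_2,\dots$ arises
exactly once as follows. Start from the word $0$. For $s=1,2,\dots$ in turn,
distribute $p_s$ copies of $s$ among the gaps that immediately follow a letter
$r$ with $r\to s$. There are $w_s$ such letters. Number them $0,\dots,w_s-1$
from right to left, so that a distribution is an arbitrary multiset of $p_s$ of
these numbers. A copy of $s$ placed after letter number $u$ has exactly $u$
such letters to its right, and inserting larger letters does not change this.
The multiset chosen is therefore $U_s$.

By Lemma~\ref{lem:words}, this proves that $D\mapsto U$ is a bijection onto the
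codes. The same lemma gives the weight, since the entries of $U$ add up to
$\#\{1\leq i<j\leq n\mid x_j\to x_i\}$.
\end{proof}

\begin{example}
The code of Example~\ref{ex:sand} builds the words $011$, $02121$, $032121$,
$04324121$, and so on, ending with $0469875324121$. The corresponding path has
area word $012111000000$ and labels $421431324121$. Its $\dinv$ is $35$ and its
area is $6$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:sand} and~\ref{prop:paths}, followed by
Theorem~\ref{thm:shuffle}, give
\[
\sum_{\kappa\in\SR(\mu;\nu)}q^{\lev(\kappa)}t^{\del(\kappa)}
=\sum_{U\text{ code}}\wt(U)
=\sum_{D\in\LD(\mu;\nu)}q^{\dinv(D)}t^{\area(D)}
=\langle\nabla e_n,e_\mu h_\nu\rangle.\qedhere
\]
\end{proof}

\begin{remark}
Summing over the multisets $U_s$ for fixed sizes $p_s$ writes the common value
as the schedule-type formula
\[
\sum_{p}\ \prod_{s\,\geq\,1,\ p_s>0}
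t^{\,p_s\lfloor(s-1)/m\rfloor}\,q^{\,\varepsilon_s\binom{p_s}{2}}
\genfrac{[}{]}{0pt}{}{w_s+p_s-1}{p_s}_q ,
\]
where $p=(1,p_1,p_2,\dots)$ runs over the solutions of \eqref{eq:content} in
non-negative integers, and the $q$-binomial coefficient is $0$ when $w_s=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BTW}
P.~Bak, C.~Tang and K.~Wiesenfeld,
\emph{Self-organized criticality: an explanation of the $1/f$ noise},
Phys. Rev. Lett. \textbf{59} (1987), 381--384.

\bibitem{BGHT}
F.~Bergeron, A.~M.~Garsia, M.~Haiman and G.~Tesler,
\emph{Identities and positivity conjectures for some remarkable operators in
the theory of symmetric functions},
Methods Appl. Anal. \textbf{6} (1999), 363--420.

\bibitem{CM}
E.~Carlsson and A.~Mellit,
\emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{DDILLV}
M.~D'Adderio, M.~Dukes, A.~Iraci, A.~Lazar, Y.~Le~Borgne and
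A.~Vanden~Wyngaerd,
\emph{Shuffle theorems and sandpiles}, arXiv:2401.06488.

\bibitem{DS1}
M.~D'Adderio and A.~Sgubin,
\emph{On a bijection of Loehr and Remmel}, arXiv:2607.24677.

\bibitem{DS2}
M.~D'Adderio and A.~Sgubin,
\emph{The Loehr--Remmel bijection in the $n\times kn$ grid and sandpiles},
arXiv:2608.15880.

\bibitem{DDL}
H.~Derycke, M.~Dukes and Y.~Le~Borgne,
\emph{The sandpile model on the complete split graph: $q,t$-Schr\"oder
polynomials, sawtooth polyominoes, and a cycle lemma}, arXiv:2402.15372.

\bibitem{Dhar}
D.~Dhar,
\emph{Self-organized critical state of sandpile automaton models},
Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{DL}
M.~Dukes and Y.~Le~Borgne,
\emph{Parallelogram polyominoes, the sandpile model on a complete bipartite
graph, and a $q,t$-Narayana polynomial},
J. Combin. Theory Ser. A \textbf{120} (2013), 816--842.

\bibitem{GMV}
E.~Gorsky, M.~Mazin and M.~Vazirani,
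\emph{Affine permutations and rational slope parking functions},
Trans. Amer. Math. Soc. \textbf{368} (2016), 8403--8445.

\bibitem{HHLRU}
J.~Haglund, M.~Haiman, N.~Loehr, J.~B.~Remmel and A.~Ulyanov,
\emph{A combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232; arXiv:math/0310424.

\bibitem{HL}
J.~Haglund and N.~Loehr,
\emph{A conjectured combinatorial formula for the Hilbert series for diagonal
harmonics},
Discrete Math. \textbf{298} (2005), 189--204.

\bibitem{HS}
J.~Haglund and E.~Sergel,
\emph{Schedules and the Delta conjecture},
Ann. Comb. \textbf{25} (2021), 1--31.

\bibitem{IV}
A.~Iraci and A.~Vanden~Wyngaerd,
\emph{A valley version of the Delta square conjecture},
Ann. Comb. \textbf{25} (2021), 195--227.

\bibitem{LR}
N.~A.~Loehr and J.~B.~Remmel,
\emph{Conjectured combinatorial models for the Hilbert series of generalized
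diagonal harmonics modules},
Electron. J. Combin. \textbf{11} (2004), R68.

\end{thebibliography}

\end{document}
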